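\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Claim}[Thm]{Claim}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cW}{{\cal W}}
\newcommand{\End}{{\rm End}}
\newcommand{\law}{{\rm law}}

\begin{document}

\title{On the Metric Classification of Linear Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonzero linear cellular automaton over a finite field preserves Haar
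measure. We classify these maps, in every dimension, up to
measure-theoretic isomorphism. A non-invertible one is a one-sided
Bernoulli shift unless its neighborhood lies on an open ray from the
origin. In that case it is not even a factor of a one-sided Bernoulli
shift, and every measurable isomorphism between two such automata is affine.
\end{abstract}

{\par\narrower\noindent
2020 Mathematics Subject Classification: 37A35, 37B15\par}

\section{Introduction}

Linear cellular automata, such as the map $(Tx)_n=x_n+x_{n+1}$ on
$\F_2^{\Z}$, are among the simplest measure preserving transformations that
are not invertible. We ask when two of them are isomorphic, that is,
conjugate by an invertible measure preserving map defined almost everywhere.
The conjugacy is not required to commute with the shifts.

This is a case of the isomorphism problem for endomorphisms of compact
abelian groups, whose metric theory goes back to Rokhlin (\cite{rokhlin}).
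For ergodic automorphisms entropy is a complete invariant, since they are
Bernoulli (\cite{lind}, \cite{milesthomas}). For endomorphisms this only
identifies the natural extension. We solve the problem for linear cellular
automata over finite fields. It turns out that for some rules the measurable
map remembers only its degree, while for the others it remembers the
coefficients of the rule, up to a change of variable.

Shereshevsky and Afraimovich (\cite{sa}) showed that a one-dimensional
bipermutative automaton which reads cells on both sides of the origin is
conjugate to a one-sided full shift. Mixing properties of other permutative
rules were studied in \cite{shereshevsky} and \cite{kleveland}. Hoffman and
Rudolph (\cite{hr}) characterized the one-sided uniform Bernoulli shifts, and
Mihailescu (\cite{mihailescu}) showed that hyperbolic non-expanding toral
endomorphisms are not one-sided Bernoulli. Theorems asserting that measurable
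isomorphisms are affine are known for algebraic actions of $\Z^k$ with
$k\geq 2$ (\cite{ks}, \cite{bhattacharya}). Here we have a single map, of
positive entropy, with a Bernoulli natural extension. The main step is an
entropy gap (Lemma \ref{gap}). It is a relative, in characteristic $p$, of
theorems of Hochman (\cite{hochman}) and of Jordan and Rapaport (\cite{jr})
on overlapping self-similar systems on the line.

Let $\F$ be a field with $q$ elements and characteristic $p$, and put
\[ X=\F^{\Z^d}, \qquad R=\F[t_1^{\pm1},\dots,t_d^{\pm1}]. \]
A \emph{rule} is a nonzero element $f=\sum a_vt^v$ of $R$. Its \emph{terms}
are the nonzero $a_vt^v$, and its \emph{exponents} are the corresponding $v$.
The associated automaton is
\[ (T_fx)_n=\sum_v a_vx_{n+v}. \]
The pairing
$\langle\sum b_vt^v,x\rangle=\exp(\frac{2\pi i}{p}{\rm Tr}\sum b_vx_v)$
identifies $R$ with the dual group of $X$, and $T_f$ with the dual of
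multiplication by $f$. So $T_f$ is onto, and preserves Haar measure. We
regard $R$ as a module over $A=\F_p[u]$, with $u$ acting as $f$.

\begin{Def} A rule is \underline{\textbf{lopsided}} if it has at least two
terms, and all its exponents are positive multiples of one nonzero vector.
\end{Def}

For lopsided $f$, let $R_f$ be the subring of $R$ generated by the terms of
$f$ and their inverses. The group generated by the terms is the product of a
subgroup of $\F^{\times}$ and an infinite cyclic group. Hence
$R_f=\F'[h^{\pm1}]$, where $\F'$ is a subfield of $\F$ and $h$ is a monomial
(with a coefficient), whose exponent we take on the same ray as those of $f$.
The ring $R$ is a free $R_f$-module. Its rank will be denoted by $m_f$, and
is finite exactly when $d=1$.

\begin{Thm}\label{main} Let $f$ be a rule with at least two terms.
\begin{enumerate}
\item If $f$ is not lopsided, then $T_f$ is isomorphic to a one-sided
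Bernoulli shift. For $d=1$ the alphabet consists of $q^{r-l}$ equally likely
symbols, where $l$ and $r$ are the least and the greatest exponent of $f$.
For $d\geq2$ the alphabet is non-atomic.
\item If $f$ is lopsided, then $T_f$ is not a factor of any one-sided
Bernoulli shift.
\item Let $f$ be lopsided, and let $f'$ be a rule over any finite field and
in any dimension. Then $T_f$ and $T_{f'}$ are isomorphic if and only if $f'$
is lopsided, $m_f=m_{f'}$, and some ring isomorphism $R_f\to R_{f'}$ carries
$f$ to $f'$. Every isomorphism agrees almost everywhere with an isomorphism
of compact groups followed by a translation.
\end{enumerate}
\end{Thm}

\begin{Rmk} The remaining rules $f=at^v$ are the invertible ones. If $v=0$,
then almost every point has period equal to the order of $a$, and this number
determines $T_f$. If $v\neq0$, rescaling the coordinates turns $T_f$ into a
two-sided Bernoulli shift, on $q^{|v|}$ symbols for $d=1$ and on a non-atomic
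alphabet for $d\geq2$. Together with the theorem, this accounts for all rules.
\end{Rmk}

\section{The Bernoulli Rules}

Here we prove part (1) of Theorem \ref{main}. The dual of a free $A$-module
with basis $I$ is the one-sided shift with alphabet $\F_p^{\,I}$, so most
cases are covered by the following lemma.

\begin{Lemma}\label{free} If some linear functional on ${\mathbb R}^d$ takes
both a positive and a negative value on the exponents of $f$, then $R$ is a
free $A$-module. Its rank is finite if and only if $d=1$.
\end{Lemma}

\paragraph{Proof:} The module $R$ is torsion free. Let $d=1$, so that
$l<0<r$. For $n\geq r$, the exponents of $t^{n-r}$ and of
$t^n-a_r^{-1}t^{n-r}f$ lie in $[l,n)$. For $n<l$, those of $t^{n-l}$ and of
$t^n-a_l^{-1}t^{n-l}f$ lie in $(n,r)$. By induction, the monomials with
exponents in $[l,r)$ generate $R$ over $A$. So $R$ is free of finite rank.

Let $d\geq2$. Call $n\in\Z^d$ good if $\langle n,\cdot\rangle$ is injective
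on the exponents of $f$ and takes both signs on them. For good $n$ let
$\psi_n:R\to\F[t^{\pm1}]$ be the substitution
$t^v\mapsto t^{\langle n,v\rangle}$. With $u$ acting as $\psi_n(f)$, the
target is a free $A$-module of finite rank, by the first paragraph. The sign
condition defines a nonempty open cone, and finitely many hyperplanes cannot
cover its integer points. Hence each nonzero element of $R$ survives under
some $\psi_n$.

Let $M\subseteq R$ be a submodule of finite rank. Intersecting a nonzero
submodule of $M$ with the kernel of a suitable $\psi_n$ lowers its rank. So
finitely many of the $\psi_n$ embed $M$ in a finitely generated module, and
$M$ is finitely generated. We finish with Pontryagin's argument. Since $R$ is
countable, it is an increasing union of submodules $M_i$ of finite rank with
$R/M_i$ torsion free. Each $M_{i+1}/M_i$ is finitely generated and torsion
free, so bases can be extended step by step, and $R$ is free. Its rank is
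infinite because $R$ is not algebraic over $\F_p[f]$. \qed

\

For the other cases we use the following form of the theorem of Hoffman and
Rudolph. Let $T$ preserve a Borel probability measure on a compact metric
space. Suppose that $T$ has entropy $\log k$, and that each point has $k$
preimages, of conditional probability $1/k$ each. The iterated preimages of a
point form a rooted tree. Put
\[ \bar t_N(x,x')=\inf_{\tau}\ \frac1N\sum_{j=1}^{N}k^{-j}
\sum_{T^jy=x}{\rm dist}(y,\tau y), \]
where $\tau$ runs over the isomorphisms from the tree of $x$ to the tree of
$x'$. If $\bar t_N\to0$ uniformly, then $T$ is tree very weak Bernoulli, and
by \cite{hr} it is isomorphic to the one-sided Bernoulli shift on $k$ equally
likely symbols.

\paragraph{Proof of Theorem \ref{main}(1):} Let $d=1$, so that
$l\leq0\leq r$. The kernel of $T=T_f$ has $q^{r-l}$ elements. If $l<0<r$ the
lemma applies. By symmetry we are left with $l=0<r$.

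A preimage under $T^m$ can be prescribed arbitrarily on any $rm$ consecutive
sites, and is then unique. In particular $(x_0,\dots,x_{r-1})$ is independent
of $Tx$, so the entropy is at least $r\log q$. It is no larger, since the
coordinates of $x,Tx,\dots,T^nx$ in $[-L,L]$ depend only on those of $x$ in
$[-L,L+rn]$.

Fix $L$, and choose $m$ with $rm\geq2L+1$. Given $x$ and $x'$, choose $w_m$
vanishing on $[-L,L]$ with $T^mw_m=x'-x$, and put $w_j=T^{m-j}w_m$ for $j<m$.
If $w$ vanishes on $[-L,L]$, then its preimage which vanishes on
$[-L,-L+r-1]$ vanishes on all of $[-L,L]$. So the sequence can be continued,
with $Tw_{j+1}=w_j$ and with $w_j$ vanishing on $[-L,L]$ for all $j\geq m$.
Adding $w_j$ on the $j$-th level is an isomorphism between the trees of $x$
and $x'$. Since $m$ depends only on $L$, we get $\bar t_N\to0$ uniformly.

Let $d\geq2$. If $f$ has two linearly independent exponents, the lemma
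applies. Otherwise $f=g(t^v)$ for a one-dimensional rule $g$ which is not
lopsided. Then $T_f$ is a product of countably many copies of the Bernoulli
shift $T_g$. \qed

\section{Lopsided Rules}

Let $f$ be lopsided, with $R_f=\F'[h^{\pm1}]$. Write $f=g(h)$, where
\[ g=a_lt^l+\dots+a_rt^r\in\F'[t],\qquad a_la_r\neq0,\qquad 0<l<r. \]
Then $R_g=\F'[t^{\pm1}]$. Since $R$ is free over $R_f$, the map $T_f$ is
algebraically conjugate to a product of $m_f$ copies of $S=T_g$, acting on
$Y=(\F')^{\Z}$. This notation is kept for the rest of the paper.

Identify $y\in Y$ with the two-sided series $\sum_ny_nt^{-n-1}$. Then $S$ is
multiplication by $g$. Write $y=y^++y^-$, with $y^+\in\F'[[t]]$ and
$y^-\in t^{-1}\F'[[t^{-1}]]$. The \emph{digit} $D(y)$ is the polynomial part
of $gy^-$. It belongs to the finite group $C$ of polynomials of degree less
than $r$, and $D:Y\to C$ is a continuous homomorphism. From here on a
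subscript on $y$ denotes time, and not a coordinate.

\begin{Claim}\label{digits} The sequences $(y_j)_{j\in\Z}$ in $Y$ with
$Sy_j=y_{j-1}$ correspond bijectively to the elements $(c_j)$ of $C^{\Z}$, by
$c_j=D(y_j)$. The inverse is given by
\begin{equation}\label{expansion}
y_{a-1}^+=\sum_{j\geq a}c_jg^{j-a},\qquad y_{a-1}^-=\sum_{j<a}c_jg^{j-a}.
\end{equation}
\end{Claim}

\paragraph{Proof:} The relations $Sy_j=y_{j-1}$ and $c_j=D(y_j)$ say that
$y_{j-1}^+=gy_j^++c_j$ and $gy_j^-=c_j+y_{j-1}^-$. Iterating them gives
(\ref{expansion}). The first series converges in $\F'[[t]]$ because $l>0$,
and the second converges in $t^{-1}\F'[[t^{-1}]]$ because $\deg c_j<r$.
Conversely, the series (\ref{expansion}) satisfy these relations for every
choice of digits. \qed

\subsection{The Dual Module}

\begin{Lemma}\label{module} There is no nonzero $A$-linear map $R_g\to A$,
and every $A$-linear map $R_g\to R_g$ is multiplication by an element of
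$R_g$.
\end{Lemma}

\paragraph{Proof:} Identify $A$ with $\F_p[g]$. The field $K=\F'(t)$ is a
finite extension of $K_0=\F_p(g)$, so $K=K_0R_g$. Thus $A$-linear maps on
$R_g$ extend to $K_0$-linear maps on $K$.

Suppose $\lambda:R_g\to A$ is nonzero. The functionals
$x\mapsto\lambda(bx)$, $b\in R_g$, span the $K_0$-dual of $K$, so finitely
many of them embed $R_g$ in a finitely generated $A$-module. Then $t^{-1}$ is
integral over $A\subseteq\F'[t]$, which is false.

For the second assertion, let $\cE\subseteq\End_{K_0}(K)$ be the $K_0$-span
of $\End_A(R_g)$. This algebra contains the multiplications by elements of
$K$. So $K$ is a simple $\cE$-module, and the commutant of $\cE$ is a field
$L$ with $K_0\subseteq L\subseteq K$. By the Jacobson density theorem
$\cE=\End_L(K)$. It is therefore enough to show that $L=K$.

The place $t=\infty$ is the only pole of $g$, so it is the only place of $K$
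over its restriction to $L$. We claim that the same holds for $t=0$. Let $w$
be its restriction to $L$, with valuation ring $O_w$, and suppose that $w$
has another extension $v$ to $K$. As $g$ vanishes at $v$, we have
$v\neq\infty$. So the elements of $R_g$ are regular at $v$, and
$R_g\cap L\subseteq O_w$. Choose an $L$-basis $(e_i)$ of $K$. The coordinate
maps $K\to L$ belong to $\cE$, so after multiplication by some nonzero
$a\in A$ they carry $R_g$ into $R_g\cap L$. Hence
$R_g\subseteq a^{-1}\sum_iO_we_i$. This bounds the order of the poles of
elements of $R_g$ at $t=0$, which is absurd. The claim follows.

By L\"uroth's theorem the compositum $L\F'$ is a rational function field over
$\F'$. Its places under $0$ and $\infty$ are distinct and $\F'$-rational.
Choose a generator with its zero at the first and its pole at the second. As
an element of $K$ this generator has no zero except $0$ and no pole except
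$\infty$, so $L\F'=\F'(t^m)$ for some $m\geq1$. The Galois group of $L\F'$
over $L$ is that of $\F'$ over $L\cap\F'$. It fixes each of the two places,
by their uniqueness, so it multiplies $t^m$ by constants. By Hilbert's
Theorem 90, $\gamma t^m\in L$ for some nonzero $\gamma\in\F'$. Now $g$ is a
polynomial in $\gamma t^m$ over $\F'$. Its coefficients are fixed by the
Galois group, because $g$ and $\gamma t^m$ are. So all the terms of $g$ lie
in $L$. They generate $K$, and therefore $L=K$. \qed

\begin{Cor}\label{algebraic} Let $f\in R$ and $f'\in R'$ be lopsided. Then
$T_f$ and $T_{f'}$ are conjugate by an isomorphism of compact groups if and
only if $m_f=m_{f'}$ and some ring isomorphism $R_f\to R_{f'}$ carries $f$ to
$f'$.
\end{Cor}

\paragraph{Proof:} Either condition forces the characteristics to agree, and
the first one then says that $R\cong R'$ as $A$-modules. This clearly follows
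from the second. Conversely, $R$ is a direct sum of copies of $R_f$, so the
lemma gives $\End_A(R)=\End_{R_f}(R)$. The center of this ring is $R_f$. An
$A$-module isomorphism $R\to R'$ thus induces a ring isomorphism
$R_f\to R_{f'}$ carrying $f$ to $f'$. It is semilinear with respect to this
ring isomorphism, so the ranks are equal. \qed

\section{Rigidity}

It remains to pass from measurable conjugacies to algebraic ones. The map $S$
is not injective, but it loses no information about a process which has small
entropy and trivial tail. We write $H$ for Shannon entropy, and $\sigma$-algebras
are taken modulo null sets.

\begin{Lemma}\label{gap} Let $(y_j)_{j\in\Z}$ be a stationary process with
values in $Y$, such that $Sy_j=y_{j-1}$. Put $c_j=D(y_j)$ and
$\cP_a=\sigma(c_j:j<a)$. Suppose that $\bigcap_a\cP_a$ is trivial, and that
the entropy rate of $(c_j)$ is less than $\log p$. Then $y_0$ is almost
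surely a measurable function of $y_{-1}$.
\end{Lemma}

The proof comes at the end of the section, after we have seen how the lemma
is used. Call a continuous surjective endomorphism $T$ of a compact
metrizable abelian group $Z$ \emph{admissible} if
\begin{enumerate}
\item $\bigcup_n\ker T^n$ is dense in $Z$, and
\item there are a compact metrizable abelian group $B$ and a continuous
surjective homomorphism $\rho:B^{\Z}\to Z$ with $T\rho\theta=\rho$, where
$(\theta b)_j=b_{j+1}$.
\end{enumerate}
The one-sided shift on $B^{\N}$ is admissible, with
$\rho(b)=(b_0,b_{-1},\dots)$. So is $S$. Indeed, (1) is dual to
$\bigcap_ng^nR_g=0$, which holds because $g$ is not a unit, and (2) is Claim
\ref{digits}. Countable products of admissible maps are admissible, so $T_f$
is admissible for every lopsided $f$.

\begin{Thm}\label{rigid} Let $T:Z\to Z$ be admissible and let $f$ be
lopsided. If $\varphi:Z\to X$ is measurable and $\varphi T=T_f\varphi$ almost
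everywhere, then $\varphi=\psi+x_0$ almost everywhere, where $\psi$ is a
continuous homomorphism with $\psi T=T_f\psi$, and $T_fx_0=x_0$.
\end{Thm}

\paragraph{Proof of the Theorem:} Since $T_f$ is a product of copies of $S$,
we may assume that $\varphi$ takes values in $Y$, with $\varphi T=S\varphi$.

Let $b\in B^{\Z}$ be Haar distributed. Independently of it, let
$b'\in B^{\Z}$ have independent coordinates, each with law
$(1-\epsilon)\delta_0+\epsilon\,{\rm Haar}$. Put $x=\rho(b)$, $z=\rho(b')$
and
\[ y_j=\varphi\big(\rho(\theta^jb)+\rho(\theta^jb')\big)
      -\varphi\big(\rho(\theta^jb)\big). \]
Both arguments of $\varphi$ are Haar distributed. So $(y_j)$ is a well
defined stationary process, and $Sy_j=y_{j-1}$. Its digits form a finite
valued factor of an independent process. They have trivial tail, by the
theorem of Rokhlin and Sinai (\cite{rs}) that every finite valued process in
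a Kolmogorov automorphism does.

As $\epsilon\to0$ we have $z\to0$ in probability. Translation is continuous
for convergence in measure, so $y_0=\varphi(x+z)-\varphi(x)\to0$ in
probability. We can therefore fix $\epsilon>0$ with $H(D(y_0))<\log p$. By
the lemma and stationarity, for every $n$ the variable $y_0$ is almost surely
a function of
\[ y_{-n}=\varphi(T^nx+T^nz)-\varphi(T^nx). \]
By Fubini's theorem, for almost every value of $z$ the map
$\varphi(\,\cdot+z)-\varphi$ is invariant under translation by $\ker T^n$ for
all $n$. By condition (1), this map is almost everywhere equal to a constant
$\psi(z)$.

The set of those $z$ for which $\varphi(\,\cdot+z)-\varphi$ is almost
everywhere constant is closed, and the law of $z$ has full support. So
$\psi(z)$ is defined for all $z\in Z$. It is a homomorphism, and it is
continuous because translation is. The map $\varphi-\psi$ is invariant under
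every translation, so it is almost everywhere a constant $x_0$. By continuity
$\psi Tz+x_0=S\psi z+Sx_0$ for all $z$, which gives the last two assertions.
\qed

\paragraph{Proof of Theorem \ref{main}(2) and (3):} Every one-sided Bernoulli
shift is a factor of the one with alphabet $\F_p^{\N}$, whose dual is a free
$A$-module. By Lemma \ref{module} there is no nonzero $A$-linear map from $R$
to a free module. So Theorem \ref{rigid} shows that every equivariant map
from this shift to $X$ is almost everywhere constant. This proves (2).

Suppose that $T_f$ and $T_{f'}$ are isomorphic. Since $T_f$ has nontrivial
kernel, it is not invertible modulo null sets, so $f'$ has at least two
terms. By (1) and (2), $f'$ is lopsided. Theorem \ref{rigid} applies to the
isomorphism and to its inverse, so both are affine, and their linear parts
are inverse to each other. Now (3) follows from Corollary \ref{algebraic}.
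\qed

\paragraph{Examples:}
\begin{enumerate}
\item Over $\F_2$, the rules $t+t^3$ and $t+t^2+t^3$ give uniformly
four-to-one maps. By Claim \ref{digits}, both have the full shift on eight
symbols as natural extension. They are not isomorphic, since the only
automorphisms of $\F_2[t^{\pm1}]$ are $t\mapsto t^{\pm1}$. More generally,
let $q=p$ and let $0<l<r$ be coprime. Two rules with extreme exponents $l$
and $r$ give isomorphic maps exactly when they differ by a substitution
$t\mapsto\gamma t$. So they fall into $(p-1)p^{r-l-1}$ classes, all with the
same degree and the same natural extension.

\item Over $\F_2$, the rule $1+t$ gives the one-sided Bernoulli shift on two
symbols. Composing it with the shift gives $f=t+t^2$, which is rigid. The
measurable maps commuting with $T_f$ are exactly the maps $x\mapsto T_bx+x_0$,
where $b\in R$ (with $T_0=0$) and $x_0$ is one of the four fixed points.

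\item The rule $t_2+t_1t_2$ reads only cells in an open half-plane. It is
nevertheless algebraically conjugate to a one-sided shift, by Lemma
\ref{free}.
\end{enumerate}

\paragraph{Proof of Lemma \ref{gap}:} As in \cite{hochman}, we split a random
series into a head and a tail, and use the fact that distinct heads are
exponentially separated. We do not need an inverse theorem for entropy. If
information about the head is lost, the tail has to conceal it one
coefficient at a time, and this costs $\log p$ whenever it happens.

We work on the path space, with shift $\theta$, so that
$y_j=y_0\circ\theta^j$. For a finite valued $V$ we write
$\law(V|{\cal A})$ for the conditional distribution, and $\|\cdot\|$ is the
$\ell^1$ norm. For ${\cal A}\subseteq{\cal B}$, Pinsker's inequality gives
\begin{equation}\label{pinsker}
\Ex\,\|\law(V|{\cal B})-\law(V|{\cal A})\|^2
\leq 2\big(H(V|{\cal A})-H(V|{\cal B})\big).
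\end{equation}

\emph{Step 1: predicting one coefficient.} Let $E$ be the group of
polynomials over $\F'$ of degree less than $l$. As $g$ is $t^l$ times a unit
of $\F'[[t]]$, each element of $\F'((t))$ has a unique expansion in powers of
$g$ with coefficients in $E$, and the coefficients depend additively on the
element. Define $s^a_j\in E$ by
\[ \sum_{j\geq a}c_jg^j=\sum_{j\geq a}s^a_jg^j, \]
and let $s^a_j=0$ for $j<a$. Then $s^a_j$ is a function of $c_a,\dots,c_j$.
For $j\geq a$ put
\[ \cF^a_j=\cP_a\vee\sigma(s^a_i:i<j),\qquad
   \eta^a_j=H\big(\law(s^a_j|\cF^a_j)\big). \]
Let $a\leq b\leq j$. All the differences $s^a_i-s^b_i$ are
$\cP_b$-measurable. So $\cF^a_j\subseteq\cF^b_j$, and $\law(s^a_j|\cF^b_j)$
is a translate of $\law(s^b_j|\cF^b_j)$. By concavity of entropy,
$\eta^a_j\geq\Ex(\eta^b_j|\cF^a_j)$. Thus $(\eta^a_0)_{a\leq0}$ is a bounded
supermartingale, and as $a\to-\infty$ it converges in $L^1$ to some $\eta$.

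The numbers $\alpha_k=\Ex\eta^0_k=\Ex\eta^{-k}_0$ increase to
$\alpha=\Ex\eta$. Moreover
\[ \alpha_0+\dots+\alpha_{n-1}=H(s^0_0,\dots,s^0_{n-1}|\cP_0)
\leq H(c_0,\dots,c_{n-1}), \]
so $\alpha<\log p$. Fix $\alpha<\kappa<\kappa'<\log p$. The event
$G=\{\eta<\kappa\}$ has positive probability.

\emph{Step 2: the head and the tail.} By Claim \ref{digits},
$\sigma(y_{a-1})=\cP_a\vee\sigma(s^a_j:j\geq a)$ and
$\sigma(y_a)=\sigma(y_{a-1},c_a)$. So we must show that
$\delta=H(c_0|y_{-1})$ is zero. Suppose that $\delta>0$. Since
$\cF^0_n\subseteq\sigma(y_{-1})$, the chain rule gives
\begin{equation}\label{lost}
H(c_0,\dots,c_{n-1}|\cF^0_n)\geq H(c_0,\dots,c_{n-1}|y_{-1})=n\delta .
\end{equation}
Fix $n$ for the moment, and put
\[ U_j=s^n_j,\qquad W_j=s^0_j-s^n_j, \]
\[ \cU_j=\sigma(U_i:i<j),\qquad \cW_j=\cP_0\vee\sigma(W_i:i<j),\qquad
   \cG_j=\cU_j\vee\cW_j. \]
Then $\cW_n=\cF^0_n$, and for $j\geq n$ we have
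\[ \cW_j\subseteq\cP_n,\qquad
   \cF^0_j\subseteq\cG_j\subseteq\cF^n_j=\cP_n\vee\cU_j. \]
The $W_j$ are the coefficients of the head $\sum_{0\leq j<n}c_jg^j$, which is
a polynomial in $t$ of degree less than $rn$. It is determined by its residue
modulo $g^{rn}\F'[[t]]=t^{lrn}\F'[[t]]$, and hence by $W_0,\dots,W_{rn-1}$.
In turn it determines $c_0,\dots,c_{n-1}$, by division with remainder. So
(\ref{lost}) becomes
\begin{equation}\label{fresh}
\sum_{n\leq j<rn}H(W_j|\cW_j)\geq n\delta .
\end{equation}

\emph{Step 3: three small errors.} For $n\leq j<rn$ consider the nonnegative
numbers
\begin{align*}
\epsilon_1(j)&=H(U_j+W_j|\cG_j)-H(U_j+W_j|\cF^n_j),\\
\epsilon_2(j)&=H(U_j|\cG_j)-H(U_j|\cF^n_j),\\
\epsilon_3(j)&=H(W_j|\cW_j)-H(W_j|\cG_j).
\end{align*}
We check that each of them has sum $o(n)$ over $j$. Since $U_j+W_j=s^0_j$,
\[ \epsilon_1(j)\leq\alpha_j-\alpha_{j-n}\leq\alpha-\alpha_{j-n}, \]
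which settles the first. Let $V=(c_n,\dots,c_{rn-1})$. The conditional
entropy $H(V|\cP_n)$ is $(r-1)n$ times the entropy rate, so the mutual
information $I(V;\cP_n)$ is $o(n)$. The variables $U_j$, $j<rn$, are
functions of $V$. Therefore
\[ \sum_j\epsilon_2(j)\leq\sum_jI(U_j;\cP_n|\cU_j)\leq I(V;\cP_n), \]
\[ \sum_j\epsilon_3(j)\leq\sum_jI(W_j;V|\cW_j)
   =H(V|\cW_n)-H(V|\cW_{rn})\leq I(V;\cP_n). \]

Each term in (\ref{fresh}) is at most $\log|E|$, so at least
$n\delta/(2\log|E|)$ of the terms are at least $\delta/(2r)$. We can therefore
choose $j=j(n)$ such that, as $n\to\infty$,
\begin{equation}\label{choice}
j-n\to\infty,\qquad \epsilon_1(j)+\epsilon_2(j)+\epsilon_3(j)\to0,\qquad
H(W_j|\cW_j)\geq\frac{\delta}{2r}.
\end{equation}

\emph{Step 4: the tail cannot conceal $W_j$.} For this $j$ put
\[ \pi=\law(U_j|\cF^n_j),\quad \lambda=\law(U_j|\cG_j),\quad
   \lambda'=\law(U_j+W_j|\cG_j),\quad \omega=\law(W_j|\cW_j). \]
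Write $\lambda_w$ for the translate of $\lambda$ by $w\in E$. As $W_j$ is
$\cF^n_j$-measurable, $\law(U_j+W_j|\cF^n_j)=\pi_{W_j}$. By (\ref{pinsker})
and (\ref{choice}), both $\|\pi-\lambda\|$ and $\|\pi_{W_j}-\lambda'\|$ tend
to zero in probability. Hence so does $\|\lambda_{W_j}-\lambda'\|$.

A distribution on $E$ which is fixed by a nonzero translation has entropy at
least $\log p$. By compactness there is $\beta>0$ such that every nonzero
translation moves every distribution of entropy at most $\kappa'$ by at least
$\beta$. Let $\Gamma=\{H(\lambda)\leq\kappa'\}$, and let $W^*$ be the element
$w\in E$ which minimizes $\|\lambda_w-\lambda'\|$, ties being broken by a
fixed order. Both $\Gamma$ and $W^*$ are $\cG_j$-measurable. On
$\Gamma\cap\{W_j\neq W^*\}$ we have
\[ \beta\leq\|\lambda_{W_j}-\lambda_{W^*}\|\leq2\|\lambda_{W_j}-\lambda'\|, \]
so the probability of this event tends to zero. It follows that
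$\Ex\big(1_\Gamma H(\law(W_j|\cG_j))\big)\to0$. Since $\epsilon_3(j)\to0$,
(\ref{pinsker}) allows us to replace $\law(W_j|\cG_j)$ by $\omega$, and
\[ \Ex\big(1_\Gamma H(\omega)\big)\to0 . \]
Next, $H(\pi)=\eta^n_j=\eta^{n-j}_0\circ\theta^j$. So
$H(\lambda)-\eta\circ\theta^j\to0$ in probability, and
$\Prob(\theta^{-j}G\setminus\Gamma)\to0$. Consequently
\begin{equation}\label{last}
\Ex\big(1_{\theta^{-j}G}H(\omega)\big)\to0 .
\end{equation}
The variable $H(\omega)$ is $\cP_n$-measurable and bounded by $\log|E|$.
Because the tail is trivial and $j-n\to\infty$,
\[ \Prob(\theta^{-j}G|\cP_n)=\Prob(G|\cP_{n-j})\circ\theta^j\to\Prob(G)
\quad\mbox{in }L^1. \]
So (\ref{last}) gives $\Prob(G)\,H(W_j|\cW_j)\to0$. This contradicts
(\ref{choice}), and therefore $\delta=0$. \qed

\begin{Rmk} The theorem of \cite{jr} on the real line holds for all ergodic
measures. In Lemma \ref{gap}, ergodicity cannot replace triviality of the
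tail, because of the familiar invariant measures produced by the Frobenius
map. Take $g=t+t^2$ over $\F_2$ and $N=2^k$, so that $g^N=t^N+t^{2N}$. The
configurations supported on $N\Z$ form an $S^N$-invariant subgroup, on which
$S^N$ is two-to-one and has entropy $\log4$. Averaging the Haar measure of
this subgroup under $1,S,\dots,S^{N-1}$ gives an ergodic $S$-invariant
measure of entropy $(\log4)/N$, for which $S$ is not invertible. This is the
reason for translating by a sparse random element $z$ in the proof of Theorem
\ref{rigid}. A periodic point whose orbit stays mostly near zero would not
have produced a process to which the lemma applies.
\end{Rmk}

\end{document}
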